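\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matQ}{\ensuremath{\mathbb{Q}}}
\newcommand{\matZ}{\ensuremath{\mathbb{Z}}}
\newcommand{\matH}{\ensuremath{\mathbb{H}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\finedimo}{{\hfill\hbox{$\square$}\vspace{2pt}}}

\title{Volumes, framings, and the number of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of closed smooth $4$-manifolds having a Kirby diagram with at most $n$ crossings and components, drawn with dotted circles and with arbitrary framings, grows exponentially with $n$. The main step is a bound on the number of closed manifolds obtained from one link by varying its framings. This bound is exponential in the simplicial volume and in the first Betti number of the link complement.

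When complexity is measured by Martelli's weight, or by the vertices of a special shadow, we deduce that simply connected smooth $4$-manifolds have the same growth type as triangulations of simply connected $4$-manifolds. Martelli's question on the first growth is thus equivalent to a question of Gromov on the second.
\end{abstract}

\maketitle

\section*{Introduction}
The core of this paper is a result on hyperbolic Dehn filling, Theorem~\ref{descent:teo}, which allows one to search for exceptional slopes by lowering a volume by a definite amount at each attempt. It needs some notation, and is stated in Section~\ref{filling:section}. We use it to count smooth $4$-manifolds.

A Kirby diagram consists of a picture and of some integers, the framings. The pictures with $n$ crossings are easy to count, but each of them carries infinitely many framings, and infinitely many of these may describe closed manifolds. Martelli proved in \cite{Mar} that the closed manifolds so obtained are nevertheless finite in number. His proof argues by contradiction on sequences of slopes, and gives no bound. He asked how fast the number of simply connected manifolds grows with the size of the diagram. Auckly \cite{Au} then found at least $n^{c\sqrt[3]n}$ of them, and suggested that $n^{cn}$ might be the correct rate.

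We show that the framings never contribute more than an exponential factor (Theorem~\ref{main:teo}). For Kirby diagrams in the usual dotted circle notation this determines the growth type: it is exponential, both for all manifolds and for the simply connected ones (Theorem~\ref{dotted:teo}).

The diagrams of \cite{Mar} represent $1$-handles by couples of discs, which may lie far apart in the plane. They are more efficient, and describe at least $n^{cn}$ manifolds. Our bound shows that the matching of the discs is the only source of this superexponential growth. For these diagrams we do not determine the growth of the simply connected manifolds. We prove instead that it is the same as that of the simply connected triangulations (Theorem~\ref{Gromov:teo}). Gromov \cite{Gr2} asked whether a fixed manifold has at most exponentially many triangulations, and pointed to the count of triangulated manifolds with trivial fundamental group as the main difficulty; see \cite{AB} for partial results. As far as we know, this count is open in dimension $4$.

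Let us describe the proof of the main bound. An exceptional filling of a hyperbolic manifold has a short slope on one of its $k$ cusps. One can guess this cusp and this slope, fill, and start again. Inductions of this kind produce a factor $k!$, like the one in Gordon's bound $k!\,38^{k-1}$ for links with a given complement \cite{Go}. The factor is hard to remove, because each filling changes the shapes of all the other cusps. We keep instead a tentative slope on every cusp, and fill along all of them with a small cone angle. If no tentative slope is correct, one of them can be changed so that the volume of this orbifold drops by a universal amount. The total number of attempts is therefore linear in the volume. The volume does not see the Seifert pieces, and these are controlled by the first Betti number.

Three of the tools come from earlier work. Reducing slopes modulo an integer to separate the short ones is an idea of Agol \cite[Lemma 8.2]{Ag}. Comparing volumes by replacing a tube and applying Perelman's theorem is due to Agol and Dunfield \cite[Section 10]{AST}, and has been used for filling by Viaggi \cite{Vi}. The infinite families of framings are handled with the handle slides of \cite{Mar}.

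Section~\ref{results:section} contains the statements on $4$-manifolds. Section~\ref{filling:section} deals only with $3$-manifolds. The main bound is proved in Section~\ref{handles:section}, and its consequences in Section~\ref{four:section}.

\section{Counting results} \label{results:section}
All manifolds are smooth and orientable, and are counted up to diffeomorphism. The letter $C$ denotes a universal constant, which may change from line to line.

\subsection{Two-handles on a fixed link}
For a compact $3$-manifold $M$ bounded by tori, let $\Vol M$ be the sum of the volumes of the hyperbolic pieces of its prime summands. It is proportional to the simplicial volume.

\begin{teo}\label{main:teo}
Let $L$ be a link in a closed connected $3$-manifold $Y$, and $M$ be its exterior. Consider the cobordisms obtained by adding $2$-handles along $L$, with any framing, whose other end is $\#_h S^2\times S^1$ for some $h\geqslant 0$. Their number is at most
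$$C^{\,\Vol M+b_1(M)}.$$
\end{teo}

Finiteness is a case of \cite[Theorem 1.3]{Mar}. Our constant depends on neither $Y$ nor $L$.

\subsection{Kirby diagrams}
A \emph{dotted diagram} is a planar link diagram in which some components, forming a trivial link, carry a dot, and the others carry an integer \cite{GS}. Let $D_n$ be the set of closed $4$-manifolds described by a dotted diagram whose crossings and components are at most $n$ in total. As usual, the $3$- and $4$-handles are not drawn \cite{LP}.

\begin{teo}\label{dotted:teo}
There are constants $1<c<C$ such that, for all large $n$, the set $D_n$ contains at most $C^n$ manifolds, and at least $c^n$ simply connected ones.
\end{teo}

The content of the theorem is the upper bound. The lower bound comes easily from elliptic surfaces.

\subsection{Couples of discs and shadows}
When the $1$-handles are drawn as couples of discs, the \emph{weight} of a diagram is its total number of crossings, discs, and strands. As in \cite{Mar}, let $U_n$ be the set of closed $4$-manifolds having a diagram of weight at most $n$, and $V_n$ the set of those having a special shadow with at most $n$ vertices. Then $U_n\subset V_{3n}$ and $V_n\subset U_{9n+8}$ by \cite[Theorem 1.9]{Mar}.

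\begin{teo}\label{discs:teo}
The diagrams of weight at most $n$ with $h$ couples of discs describe at most $C^n\, h!$ closed $4$-manifolds. A special polyhedron with $n$ vertices is a shadow of at most $C^n$ closed $4$-manifolds.
\end{teo}

In particular $U_n$ and $V_n$ have at most $n^{Cn}$ elements, which matches the lower bound of \cite[Corollary 1.11]{Mar}. Moreover, a family of $n^{cn}$ manifolds in $U_n$ requires diagrams whose number of $1$-handles is proportional to $n$.

\subsection{Simply connected manifolds}
For two sequences, we write $a_n\preccurlyeq b_n$ if $a_n\leqslant C^n b_{Cn}$ for some integer $C$ and all large $n$. They have the \emph{same growth type} if also $b_n\preccurlyeq a_n$. Growing at most exponentially, and growing at least as $n^{cn}$ for some $c>0$, are properties of the growth type.

\begin{teo}\label{Gromov:teo}
The following sequences have the same growth type:
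\begin{itemize}
\item the number $u_n$ of simply connected manifolds in $U_n$;
\item the number $p_n$ of simply connected special polyhedra with at most $n$ vertices;
\item the number $t_n$ of isomorphism classes of PL triangulations of closed simply connected $4$-manifolds with at most $n$ four-simplexes.
\end{itemize}
\end{teo}

The growth type of $u_n$ is the object of \cite[Question 1.14]{Mar}. It can now be studied on $p_n$, whose definition involves no smooth structure. The following remains open.

\begin{quest}
Does $p_n$ grow at most exponentially?
\end{quest}

\section{Dehn filling} \label{filling:section}
In this Section, $3$-manifolds are compact and oriented, and their boundary consists of tori, which we call \emph{cusps}. We denote by $N(s)$ the Dehn filling of $N$ along some slopes $s$, and by $\Delta$ the intersection number of two slopes.

\subsection{Constants}
Let $\epsilon<1$ be a Margulis constant: in a discrete group of isometries of $\matH^3$, the elements that move a given point by at most $\epsilon$ generate an elementary group. We fix an even integer $P\geqslant 1600/\epsilon^2$ and an odd integer $q>2\pi/\epsilon$, large enough for the perturbation in Subsection~\ref{long:subsubsection}. We set
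$$\varphi(x)=\frac{qx}{\sqrt{q^2x^2+4\pi^2}},\qquad \theta=\frac{\epsilon^2}4\big(\varphi(40)-\varphi(20)\big)>0.$$

\subsection{Slopes and twists}
Two slopes on a torus $T$ are \emph{congruent} if $P$ divides their intersection number. This means that they generate the same subgroup of $H_1(T;\matZ/P)$, so it is an equivalence relation.

For a slope $f$ on an oriented torus, let $\tau_f$ be the $P$-th power of the positive Dehn twist along $f$. It preserves every congruence class. Choose a coordinate in which $f=\infty$. Then $\tau_f$ is a translation by $\pm P$, and the difference between two slopes $a,b\neq f$ has absolute value
$$d_f(a,b)=\frac{\Delta(a,b)}{\Delta(a,f)\Delta(b,f)}.$$
Let $\kappa(a,f,b)$ be the least integer $y$ that minimizes $d_f(\tau_f^y(a),b)$. For every other integer this quantity is at least $P/2$. The function $\kappa$ is invariant under ${\rm SL}_2(\matZ)$. The next fact is a standard ping-pong argument.

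\begin{prop}\label{pingpong:prop}
Let $f_0,\ldots,f_{r+1}$ be slopes, with $r\geqslant1$ and $f_i\neq f_{i+1}$ for all $i$. If
$$\Delta\big(\tau_{f_r}^{y_r}\cdots\tau_{f_1}^{y_1}(f_0),\,f_{r+1}\big)\leqslant 1,$$
then $y_i=\kappa(f_{i-1},f_i,f_{i+1})$ for some $i$.
\end{prop}
\begin{proof}
Suppose not, and set $w_0=f_0$ and $w_i=\tau_{f_i}^{y_i}(w_{i-1})$. We show by induction that $w_i\neq f_{i+1}$ and $d_{f_{i+1}}(w_i,f_i)\leqslant1$. This is clear for $i=0$. If it holds for $i-1$, then $w_i\neq f_i$ and $d_{f_i}(w_i,f_{i+1})\geqslant P/2-1\geqslant 2$. Therefore
$$\Delta(w_i,f_{i+1})\geqslant 2\Delta(w_i,f_i)\geqslant2,$$
which gives the assertion for $i$. For $i=r$ this inequality contradicts the hypothesis.
\end{proof}

\subsection{Orbifold fillings}
Given slopes $\sigma$ on some cusps of $N$, let $N[\sigma]$ be the orbifold with underlying space $N(\sigma)$ and cone angle $2\pi/q$ along the cores of the filling tori.

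If $H$ is hyperbolic, so is every $H[\sigma]$. Indeed $H$ has disjoint cusp sections on which all slopes have length at least $\epsilon$. Since $q\epsilon>2\pi$, the rotationally symmetric solid tori of the Gromov--Thurston $2\pi$ Theorem \cite{BH} give $H[\sigma]$ a negatively curved metric, and the Orbifold Theorem \cite{BLP} applies. Filling one more cusp decreases the volume of $H[\sigma]$, by \cite{Th} applied to a finite manifold cover.

\begin{teo}\label{descent:teo}
Let $H$ be hyperbolic, and $\sigma=(\sigma_1,\ldots,\sigma_m)$ be slopes on distinct cusps. For $j=1,\ldots,k$, with $k\leqslant m$, let $s_j$ be a slope congruent to $\sigma_j$ and different from it. One of the following holds:
\begin{enumerate}
\item $H(s_1,\ldots,s_k)$ is aspherical, and its boundary is incompressible or empty;
\item for some $j$, replacing $\sigma_j$ with $s_j$ decreases $\Vol H[\sigma]$ by at least $\theta$.
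\end{enumerate}
\end{teo}

\subsection{Proof of Theorem~\ref{descent:teo}}
We need the following consequence of Perelman's work \cite[Theorem 3.1 and Proposition 4.2]{AST}.

\begin{teo}\label{AST:teo}
Let a closed $3$-manifold $X$ be obtained by gluing two compact Riemannian manifolds with scalar curvature at least $-6$ along an isometry of their boundaries. Suppose that the two outward mean curvatures have non-negative sum at every point. Then the total Riemannian volume is at least $\Vol X$.
\end{teo}

\subsubsection{Tubes}
A tube of radius $R$ around a closed geodesic with cone angle $2\pi/q$ has metric
$$dr^2+\sinh^2 r\,d\phi^2+\cosh^2r\,dz^2,\qquad 0\leqslant r\leqslant R.$$
Its boundary is a flat torus with mean curvature $2\coth 2R$. If this torus has area $A$ and its meridian has length $\ell$, then $q\ell=2\pi\sinh R$, and the tube has volume
\begin{equation}\label{tube:eqn}
\frac A2\tanh R=\frac A2\,\varphi(\ell).
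\end{equation}
Every flat torus bounds such a tube, with any prescribed slope as meridian.

Write $H[\sigma]=\matH^3/\Gamma$, and let $\gamma\subset \matH^3$ be a lift of a singular geodesic. Since $q$ is odd, $\Gamma$ has no element of order two. Hence all non-trivial elements of the stabilizer $\Gamma_\gamma$ have axis $\gamma$. Their minimal displacement at distance $r$ from $\gamma$ increases continuously from $0$ to $\infty$. Take the neighborhood of $\gamma$ on whose boundary it equals $\epsilon$.

These neighborhoods are pairwise disjoint. Otherwise, two non-trivial elements with distinct axes $\gamma,\gamma'$ generate an elementary group. Having no element of order two, this group fixes a point of $\matH^3\cup\partial \matH^3$, which lies in the closure of both axes. But the axes do not meet, because the singular locus is a link. They do not share an endpoint, because they are also axes of loxodromic elements of a discrete group.

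We get disjoint tubes $U_1,\ldots,U_m$ around the singular geodesics. Let $\ell$ denote length on their boundaries. Every slope on $\partial U_j$ has $\ell\geqslant\epsilon$. The area $A_j$ of $\partial U_j$ and the radius $R_j$ of $U_j$ therefore satisfy
$$A_j\geqslant\epsilon^2/2,\qquad \sinh R_j\geqslant q\epsilon/2\pi.$$

\subsubsection{If all slopes are long}\label{long:subsubsection}
Suppose $\ell(s_j)\geqslant20$ for all $j\leqslant k$. On the collar $R_j-1\leqslant r\leqslant R_j$ of each tube we use a fixed cut-off function to pass from $\sinh r$ and $\cosh r$, near $R_j$, to $e^r/2$, near $R_j-1$. The curvature changes by $O(e^{-2R_j})$. We choose $q$ so large that it stays negative, and that $e^{R_j-1}/(2\cosh R_j)>1/3$.

We can now replace the rest of each tube with a hyperbolic cusp. On its section at $r=R_j-1$ the slope $s_j$ is longer than $20/3>2\pi$. The construction of the $2\pi$ Theorem then gives the interior of $H(s_1,\ldots,s_k)$ a complete negatively curved metric whose ends are hyperbolic cusps. This implies (1).

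\subsubsection{If some slope is short}
Suppose $\ell(s_j)<20$. We have
$$\ell(s_j)\,\ell(\sigma_j)\geqslant\Delta(s_j,\sigma_j)A_j\geqslant P\epsilon^2/2\geqslant800,$$
hence $\ell(\sigma_j)>40$. Replace $U_j$ with the tube that has the same flat boundary and meridian $s_j$. This gives a piecewise hyperbolic metric on $H[\sigma']$, where $\sigma'$ has $s_j$ in place of $\sigma_j$. By (\ref{tube:eqn}) its volume is at most $\Vol H[\sigma]-\theta$. The new tube has smaller radius than $U_j$, and thus larger mean curvature, so the gluing satisfies the condition of Theorem~\ref{AST:teo}.

If $H[\sigma']$ is closed, we apply that theorem to a finite manifold cover and get (2). Otherwise, we first replace a neighborhood of each cusp with a tube having the same boundary. A cusp with section of area $A$ has volume $A/2$ and mean curvature $2$, so this lowers the volume and respects the gluing condition. Hence all closed orbifold fillings of $H[\sigma']$ have volume at most $\Vol H[\sigma]-\theta$. Their volumes tend to $\Vol H[\sigma']$ as the slopes become long \cite{DM}, and (2) follows.
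\finedimo

\subsection{Irreducible manifolds}
We call \emph{small} the solid torus, the product $T^2\times[0,1]$, and the twisted interval bundle over the Klein bottle. Every other connected irreducible manifold with non-empty boundary is \emph{large}.

A large $N$ has incompressible boundary. Its JSJ tori cut it into hyperbolic and Seifert \emph{pieces}, and the fibres on the two sides of a JSJ torus never match. A cusp of $N$ lying in a Seifert piece is a \emph{Seifert cusp}. Such a piece is itself large, so it has a unique fibration, over an orbifold with $\chi<0$. A Seifert cusp therefore has a well-defined slope, its \emph{fibre}. A \emph{cable space} is a Seifert manifold over an annulus with one cone point.

Let $\sigma$ assign a slope $\sigma_T$ to every cusp $T$ of a large $N$. The closed orbifold $N[\sigma]$ contains no bad $2$-orbifold, because $\partial N$ is incompressible and all cone angles are equal. It is then finitely covered by a manifold \cite[Corollary 1.3]{BLP}, and we define $\Vol N[\sigma]$ as the volume of this cover divided by its degree. If $N$ is small we set $\Vol N[\sigma]=0$. We extend $\Vol$ additively to disjoint unions.

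Recall that $\Vol$ does not change under surgery along spheres, is additive along incompressible tori, and does not increase under maps of degree one \cite{Gr1, So}. These facts pass to our orbifolds by taking finite covers.

A Seifert piece is \emph{degenerate} if it contains a cusp $T$ such that $\sigma_T$ is the fibre. For a hyperbolic piece $H$, let $\sigma_H$ consist of the slopes $\sigma_T$ on the cusps of $N$ lying in $H$, and of the fibres on the tori that $H$ shares with degenerate pieces.

\begin{prop}\label{formula:prop}
If $N$ is large, then $\Vol N[\sigma]=\sum_H\Vol H[\sigma_H]$, where the sum is over the hyperbolic pieces.
\end{prop}
\begin{proof}
Let $S$ be degenerate, with $\sigma_T$ equal to the fibre. Take disjoint arcs in the base of $S$, with endpoints in the image of $T$, that cut the base into discs with at most one cone point and into collars of the other boundary components. The vertical annuli over these arcs close up in $N[\sigma]$ to spheres with two cone points. Surgery along the spheres removes $S$ and leaves, on each other component of $\partial S$, an orbifold solid torus whose meridian is the fibre. It also creates some closed components, which are unions of two solid tori and have zero volume.

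We do this for all degenerate pieces. Each hyperbolic piece $H$ has now become $H[\sigma_H]$. Each remaining Seifert piece has been filled along slopes different from its fibre, so it is still Seifert, with one new cone point for each filling. Its base is not a disc with at most one cone point, because the piece was neither a solid torus nor $T^2\times[0,1]$. The tori that still separate pieces are thus incompressible, and the formula follows.
\end{proof}

\begin{cor}\label{monotone:cor}
Let $N$ be large. Then $\Vol N[\sigma]\leqslant\Vol N$, and $\Vol N[\sigma]$ does not increase under the following operations on a cusp $T$:
\begin{enumerate}
\item changing $\sigma_T$, if $T$ is a Seifert cusp and $\sigma_T$ is not its fibre;
\item under the same hypothesis, removing the piece containing $T$ and choosing any slope on the new cusp, if this piece is a cable space different from $N$;
\item replacing $N$ with those irreducible summands of $N(\sigma_T)$ that have boundary.
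\end{enumerate}
\end{cor}
\begin{proof}
The inequality and points (1) and (2) follow from Proposition~\ref{formula:prop}, because these operations can only add slopes to the $\sigma_H$.

For (3), let $N_1,\ldots,N_m$ be the large summands of $N(\sigma_T)$. We forget the cone angle on the core of the solid torus attached to $T$, and pinch all other summands to a point. This gives a map of degree one from $N[\sigma]$ to $N_1[\sigma]\#\cdots\#N_m[\sigma]$. The target contains no bad $2$-orbifold, and a finite manifold cover of it pulls back to an orbifold cover of $N[\sigma]$. The assertion follows.
\end{proof}

\subsection{Persistence of fibres}
Let $N'$ be obtained by filling one cusp of a large $N$. Another cusp $T$, which is Seifert in $N$ with fibre $f$, is \emph{disturbed} if the irreducible summand of $N'$ containing $T$ is large, but $T$ is not a Seifert cusp with fibre $f$ in that summand.

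\begin{prop}\label{disturbed:prop}
Suppose $N'$ has $m$ irreducible summands with boundary, and $h$ summands $S^2\times S^1$. Then at most $m+h+1$ cusps are disturbed.
\end{prop}
\begin{proof}
Let $f$ be a slope on a cusp of a large manifold. If $f$ is homotopic into another cusp, or has non-abelian centralizer, then it bounds an essential singular annulus, so the cusp is Seifert with fibre $f$ \cite{JS}. Both conditions can be checked in $\pi_1(N')$, which is the free product of the groups of the summands.

By the first condition, a piece of $N$ containing a disturbed cusp contains no other cusp of $N'$. Let $S_1,\ldots,S_d$ be the pieces that contain a disturbed cusp but not the filled one. It suffices to show that $d\leqslant m+h$.

Make the $S_i$ disjoint and embedded by inserting collars, and let $R$ be the closure of their complement in $N'$. The components of $R$ have incompressible boundary, except perhaps the one $R^*$ that contains the filling solid torus. Suppose that $c$ of the tori along which $R^*$ meets the $S_i$ compress in $R^*$. Then $R^*$ is the connected sum of some $R_0$ and of $c$ solid tori. Surgery on $N'$ along the corresponding $c$ spheres gives a manifold $N''$, in which $R^*$ is replaced by $R_0$ and each $S_i$ by a Dehn filling $\hat S_i$.

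Every component of $N''$, except possibly the one containing $R_0$, contains some $\hat S_i$ and hence a cusp. So $N''$ has at most $m+1$ components. Since $N'$ is recovered by adding $c$ tubes to $N''$, we get $c\leqslant m+h$.

The disturbed cusp in $\hat S_i$ is incompressible. Thus no fibre of $S_i$ has been filled and $\hat S_i$ is not a solid torus, so the whole of $\partial \hat S_i$ is incompressible. Therefore $N''$ is assembled along tori that are incompressible on both sides. If $\hat S_i=S_i$, then $\pi_1(S_i)$ injects in $\pi_1(N')$, and the fibre has non-abelian centralizer. This is impossible for a disturbed cusp. Hence each $S_i$ receives one of the $c$ solid tori, and $d\leqslant c$.
\end{proof}

\section{Two-handles} \label{handles:section}
This Section is devoted to Theorem~\ref{main:teo}. Let $L$ have $k$ components. We divide its framings into $P^k$ classes by reducing them modulo $P$, and we work in one class. Let $\mu_i$ be the meridians, and $\lambda_i$ be the longitudes of one framing in the class. The framings in the class are then given by the slopes
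$$\tau_{\mu_1}^{y_1}(\lambda_1),\ \ldots,\ \tau_{\mu_k}^{y_k}(\lambda_k),\qquad y\in\matZ^k.$$
Here and below, cusps are oriented as boundaries. Let $W(y)$ be the corresponding cobordism, and $M(y)$ be its new end. We say that $y$ is \emph{good} if $M(y)=\#_hS^2\times S^1$ for some $h$.

\subsection{Handle slides}
We use \cite[Theorem 4.1]{Mar} in the following form. Suppose that a sequence of surgeries on a link in a closed $3$-manifold always gives the same manifold, and that every coefficient tends to infinity. Then some sphere meets the link transversely in one point, or in two points lying on distinct components.

\begin{prop}\label{slide:prop}
Let $e_1,\ldots,e_k$ be the standard basis of $\matZ^k$, and let $u=e_i$ or $u=e_i-e_j$. If $M(y+tu)\cong M(y)$ for all $t\in\matZ$, then $W(y+tu)\cong W(y)$ for all $t\in \matZ$.
\end{prop}
\begin{proof}
Attach first the handles that are not involved in $u$. One or two components remain, in a closed manifold $Y'$, and the result just quoted gives a sphere $\Sigma\subset Y'$. Consider the twist along $\Sigma$, by rotations about an axis through the intersection points. It preserves the link. It changes one framing by $\pm1$ if there is one point, and the two framings by $\pm1$ and $\mp1$ if there are two. Its square is isotopic to the identity of $Y'$, because $\pi_1({\rm SO}(3))=\matZ/2$.

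Since $P$ is even we are done, unless $u=e_i-e_j$ and $\Sigma$ meets only one component, say the $i$-th. In that case we get $W(y+tu)\cong W(y-te_j)$ for all $t$. Hence $M(y-te_j)\cong M(y)$, and we apply the case $u=e_j$.
\end{proof}

\subsection{Positions}
We describe a deterministic procedure that identifies $W(y)$, for an unknown good $y$, by asking questions on $y$ with answer yes or no. From time to time the procedure replaces $y$ with another vector giving the same cobordism. At the end the current vector is known. If at most $Q$ questions are ever needed, the good vectors give at most $2^Q$ cobordisms.

A \emph{word} on a torus is an expression
$$w=\tau_{f_r}^{y_{i_r}}\cdots\tau_{f_1}^{y_{i_1}}(f_0),$$
where the $f_l$ are known slopes and the exponents are variables. It is \emph{constant} if $r=0$. All its values are congruent to $f_0$. A \emph{position} consists of:
\begin{itemize}
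\item a disjoint union $N$ of small and large manifolds;
\item on each cusp $T$, a word $w_T$ and a slope $\sigma_T$ congruent to its values;
\item known values for some of the variables, which we call \emph{eliminated}.
\end{itemize}
Each other variable must occur exactly once in the words. We also require the following:
\begin{itemize}
\item[$(*)$] there is a closed $Z$ such that, for all values of the remaining variables, $M(y)$ is the connected sum of $Z$ and of the components of $N(w(y))$.
\end{itemize}
The position will depend only on the answers received so far. We start with the irreducible summands of $M$ that have boundary, the words $\tau_{\mu_i}^{y_i}(\lambda_i)$, and the slopes $\lambda_i$.

We denote by $s_T$ the value of $w_T$ at the current unknown vector. By $(*)$, every component of $N(s)$ has free (possibly trivial) fundamental group. The next three operations preserve $(*)$.

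\subsubsection{Filling}
If $w_T$ is constant, we fill $T$ along it. We keep the irreducible summands with boundary, and add the closed summands to $Z$.

\subsubsection{Transferring}
Suppose $w_T=\tau_f^{y_i}(w')$, and an annulus in $N$ joins $f$ to a slope $f'$ on another cusp $T'$. A twist along the annulus acts on $T$ and $T'$ by Dehn twists of opposite signs. We may therefore replace $w_T$ with $w'$, and $w_{T'}$ with $\tau_{f'}^{y_i}(w_{T'})$.

\subsubsection{Reducing}
This operation is described by the following result.

\begin{prop}\label{reduce:prop}
Suppose we know a slope $f$ with $\Delta(s_T,f)\leqslant1$. We can eliminate variables from $w_T$ until it is constant, or equal to $\tau_f^{y_i}(c)$ with $\Delta(c,f)=1$. This takes at most four questions for each eliminated variable. If $s_T=f$, the final word is constant.
\end{prop}
\begin{proof}
Number the variables of $w_T$ as $y_1,\ldots,y_r$, and set $f_{r+1}=f$. We repeatedly apply the first applicable rule below, renumbering after each elimination.
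\begin{enumerate}
\item If $r\geqslant1$ and $f_0=f_1$, the word does not depend on $y_1$. We replace $y_1$ with $0$.
\item If $f_i=f_{i+1}$ with $1\leqslant i<r$, we replace $(y_i,y_{i+1})$ with $(0,y_i+y_{i+1})$. This eliminates $y_i$.
\item If $r=0$, or if $r=1$ and $f_1=f$, we stop.
\item Otherwise, $y_i=\kappa(f_{i-1},f_i,f_{i+1})$ for some $i$. This is Proposition~\ref{pingpong:prop} if $f_r\neq f$. If $f_r=f$, we apply that proposition to the word without its leftmost factor, which does not affect the intersection with $f$. We find such an $i$ by asking. The factor $g=\tau_{f_i}^{y_i}$ is now known, and we remove it, replacing $f_0,\ldots,f_{i-1}$ with their images under $g$.
\end{enumerate}
Rules (1) and (2) do not change $W(y)$, by $(*)$ and Proposition~\ref{slide:prop}. No rule changes $s_T$. If we stop with $r=1$, then $f_0\neq f$, hence $\Delta(f_0,f)=\Delta(s_T,f)=1$.

Since $\kappa$ is invariant under $g$, an elimination affects the question ``$y_i=\kappa(f_{i-1},f_i,f_{i+1})$?'' only for the two adjacent variables, and the other questions need not be repeated. Suppose that $e$ variables are eliminated. The initial word has at most $e+1$ variables, so we ask at most $(e+1)+2e\leqslant4e$ questions if $e\geqslant 1$. We ask none if $e=0$.
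\end{proof}

\subsection{The procedure}
A Seifert cusp $T$ with fibre $f$ is \emph{loose} if $w_T=\tau_f^{y_i}(c)$ with $\Delta(c,f)=1$. Recall that a closed Seifert manifold with free fundamental group is $S^3$ or $S^2\times S^1$, and that its base is then a sphere with at most two cone points.

As long as $N$ is not empty, we perform the first applicable step in the following list. All choices are made according to some fixed rule.

\begin{itemize}
\item[(A)] \emph{Some component is small.} If it is $T^2\times[0,1]$, we transfer all factors from one cusp to the other, and fill the first cusp. If it is the twisted interval bundle, only one slope gives a free group: we reduce with respect to it and fill. If it is a solid torus with meridian $f$, then $\Delta(s_T,f)\leqslant1$ and we reduce. Should a variable survive, $M(y)$ does not depend on it, and we replace it with $0$ by Proposition~\ref{slide:prop}. Then we fill.

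\item[(B)] \emph{Some Seifert cusp $T$, with fibre $f$, has $\Delta(s_T,f)\leqslant1$ and is not loose.} We reduce. Either $T$ becomes loose, or $w_T$ becomes constant and we fill.

\item[(C)] \emph{The piece containing a loose cusp $T$ contains another cusp.} We transfer along a vertical annulus and fill $T$.

\item[(D)] \emph{A loose cusp $T$ is the whole boundary of its piece.} Since the filled piece has free fundamental group, the base is a disc with two cone points. The order of the first homology group of the filled piece, taken to be $0$ when infinite, has the form $|\alpha y_i+\beta|$ with $|\alpha|\geqslant4P$. It must be $0$ or $1$, and this determines $y_i$. We eliminate $y_i$ and fill.

\item[(E)] \emph{A loose cusp $T$ lies in a piece $S$ which is a cable space.} As (C) does not apply, the other component $T'$ of $\partial S$ is a JSJ torus. The filling $S(c)$ is a solid torus, whose meridian $c'$ has $\Delta(c',f)\geqslant2$. We remove $S$ from $N$, and set $w_{T'}=\tau_f^{y_i}(c')$ and $\sigma_{T'}=c'$. To check $(*)$, drill the singular fibre of $S$ and transfer the factor to the resulting torus. This torus is parallel to $T'$ once $T$ is filled along $c$.

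\item[(F)] \emph{Some cusp has $s_T=\sigma_T$.} We reduce with respect to $\sigma_T$ and fill.

\item[(G)] \emph{Replacing one $\sigma_T$ with a congruent slope decreases $\Vol N[\sigma]$ by at least $\theta$.} We make one such replacement.
\end{itemize}

Step (G) needs no information on $y$. To decide which step applies we only need the answers to ``$\Delta(s_T,f)\leqslant1$?'' on the Seifert cusps, and to ``$s_T=\sigma_T$?'' on the cusps of large components.

\begin{prop}\label{applies:prop}
If $N$ is not empty, some step applies.
\end{prop}
\begin{proof}
Suppose not, and take a component of $N$. It is large. We fill each of its pieces along the slopes $s_T$ that it contains.

Let $H$ be a hyperbolic piece. On each cusp of $N$ in $H$, the slope $s_T$ is congruent to $\sigma_T$ and different from it. We apply Theorem~\ref{descent:teo} to $H[\sigma_H]$. Its second alternative would allow step (G), by Proposition~\ref{formula:prop}. So the filled piece is aspherical, with incompressible or empty boundary.

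Let $S$ be a Seifert piece. Each of its cusps is loose or has $\Delta(s_T,f)\geqslant2$, so the filled piece is Seifert. Suppose first that $S$ has no loose cusp. Every filling then creates a cone point. As $S$ is neither a solid torus nor $T^2\times[0,1]$, the new base is neither a disc with at most one cone point nor a sphere with at most two. Suppose next that $S$ has a loose cusp. It is the only cusp of $S$ by (C). The filled piece has boundary by (D), and is not a solid torus by (E).

If the component has a single piece, we have shown that its filling does not have free fundamental group. If it has a JSJ torus, this torus stays incompressible, and the conclusion is the same. This contradicts $(*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:teo}}
We count the steps and the questions. Set $b=b_1(M)$ and $v=\Vol M$.

\subsubsection{Cusps and components}
A filling lowers the number of cusps by one, and step (E) preserves it. So there are at most $k$ fillings. We regard a component as unchanged by (E), and as replaced by its summands when it is filled. A component with $j$ cusps thus gives rise to at most $j$ components, itself included, so at most $k$ components ever appear.

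Step (E) is applied at most $k$ times to an original cusp. A cusp created by (E) has a word $\tau_f^{y_i}(c')$ with $\Delta(c',f)\geqslant2$, so it cannot become loose before some variable has been eliminated from its word. Hence (E) is applied at most $k$ times to such cusps too. At most $3k$ cusps ever appear.

\subsubsection{The volume}
No step increases $\Vol N[\sigma]$. This is clear for (A) and (G), and follows from Corollary~\ref{monotone:cor}-(3) for (F). In (B), (C), and (D) we fill a Seifert cusp along a slope $c$ congruent to $\sigma_T$, with $\Delta(c,f)\leqslant1$. If $\sigma_T=f$, congruence forces $c=\sigma_T$. Otherwise we may first change $\sigma_T$ into $c$, by point (1) of the corollary. In both cases point (3) then applies. In (E) we have $\Delta(c,f)=1$, so $\sigma_T\neq f$ and point (2) applies.

The initial value of $\Vol N[\sigma]$ is at most $v$. Therefore (G) is performed at most $v/\theta$ times. Every step other than (E) and (G) fills a cusp or eliminates a variable. The procedure must then stop. By Proposition~\ref{applies:prop} it stops with $N$ empty, and thus with all variables known.

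\subsubsection{The questions}
The reductions take at most $4k$ questions.

We ask whether $s_T=\sigma_T$ once for each new cusp, and again when $s_T$ is changed by (C) or $\sigma_T$ by (G). This makes at most $4k+v/\theta$ questions.

We ask whether $\Delta(s_T,f)\leqslant1$ when $T$ first appears as a Seifert cusp. The transfers in (C) do not change $\Delta(s_T,f)$, so the question has to be repeated only after $T$ has been disturbed. We sum the bound $m+h+1$ of Proposition~\ref{disturbed:prop} over all fillings. The terms $m$ count new components, so they add up to at most $k$. The terms $h$ count summands $S^2\times S^1$ of $M(y)$, so they add up to at most $b$. This makes at most $3k+(2k+b)$ questions.

Taking into account the $P^k$ classes of framings, the number of cobordisms is at most
$$P^k\cdot2^{\,13k+b+v/\theta}.$$
A manifold with $k$ cusps has $b\geqslant k$, and the theorem follows.
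\finedimo

\section{Four-manifolds} \label{four:section}
We now prove the remaining results of Section~\ref{results:section}.

\subsection{Upper bounds}\label{upper:subsection}
A closed $4$-manifold with a handle decomposition is determined by the cobordism formed by its $2$-handles, whose ends are connected sums of copies of $S^2\times S^1$ \cite{LP}. Suppose the exterior of the attaching link has a triangulation with $O(n)$ tetrahedra, or is a Dehn filling of a manifold that has one. Then its volume and first Betti number are $O(n)$. By Theorem~\ref{main:teo}, the link gives at most $C^n$ closed manifolds.

\subsubsection{The upper bound in Theorem~\ref{dotted:teo}}
There are at most $C^n$ connected planar maps with $O(n)$ edges \cite{Tut}. The components of a disconnected diagram can be moved apart. So the diagrams in question give at most $C^n$ links in $S^3$ with a choice of dotted components. The exterior of each has a triangulation with $O(n)$ tetrahedra, and the exterior of the attaching link is obtained from it by filling the dotted components. Hence $|D_n|\leqslant C^n$.

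\subsubsection{Proof of Theorem~\ref{discs:teo}}
In the same way, there are at most $C^n$ planar pictures of weight at most $n$ with unmatched discs. The $2h$ discs can be matched in at most $2^hh!$ ways. The strands ending on two matched discs are identified by reversing their cyclic order, and this leaves at most $C^n$ choices in total. These data determine a link in $\#_hS^2\times S^1$ whose exterior has a triangulation with $O(n)$ tetrahedra.

A special shadow with $n$ vertices gives a handle decomposition whose attaching link is determined by a $3$-dimensional thickening of a neighborhood of the singular graph \cite[Subsection 4.4]{Mar}. There are at most $C^n$ thickenings. The exterior of the link is assembled from one standard block for each vertex, so it also has a triangulation with $O(n)$ tetrahedra.
\finedimo

\subsection{From triangulations to diagrams}\label{triangulations:subsection}
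A closed $4$-manifold triangulated with $n$ simplexes lies in $U_{Cn}$. To see this, take the dual handle decomposition. The boundary of each $0$-handle contains five attaching balls joined by ten arcs, and we draw it on its own $2$-sphere. Each $1$-handle identifies two balls by one of finitely many maps, which becomes the standard one after inserting a bounded braid. We then cancel the $1$-handles of a maximal tree of the dual graph. Each cancellation is a connected sum of two spherical diagrams along two discs, and creates no crossing.

\subsubsection{The lower bound in Theorem~\ref{dotted:teo}}
Let $K$ be the exterior of a regular fibre in an elliptic $K3$ surface. It is simply connected. Gluing back $D^2\times S^1\times S^1$ via $A\times{\rm id}$, with $A\in {\rm SL}_2(\matZ)$, gives the elliptic surface $E(2)_p$ with $p=|A_{11}|$. For $p\geqslant1$ these surfaces are simply connected and pairwise non-diffeomorphic \cite[Sections 3.3 and 8.3]{GS}.

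Let $A$ be a product of $m$ factors $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, multiplied on the right by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The $2^m$ first columns so obtained are distinct, and their set is symmetric under the exchange of the two entries. So $p$ takes at least $2^{m/2}$ values.

Each of these manifolds has a triangulation made of a chain of $m+3$ connected layers from a finite list: $K$, one $T^3\times[0,1]$ for each factor, and $D^2\times T^2$. In the construction above, choose a tree that restricts to a maximal tree in each layer. The diagram is then a row of bounded pictures, and matched discs lie in the same picture or in consecutive ones. Each couple can be brought together and replaced by a dotted circle \cite[Section 5.4]{GS} at the cost of boundedly many crossings. All these manifolds thus lie in $D_{Cm}$.
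\finedimo

\subsection{Graphs}
Call a connected graph of valence at most $5$ \emph{fillable} if its fundamental group is normally generated by closed edge paths that, all together, run at most $4$ times over each edge. Loops and multiple edges are allowed. The singular graph of a simply connected special polyhedron is fillable, and so is the dual graph of a triangulated closed simply connected $4$-manifold.

\begin{prop}\label{graph:prop}
To each fillable graph $G$ with at most $n$ vertices one can assign a closed simply connected $4$-manifold $X_G$, triangulated with $O(n)$ simplexes, so that at most $C^n$ graphs give the same manifold.
\end{prop}

The construction combines Gompf's method for killing loops \cite{Gom} with the link surgery of Fintushel and Stern \cite{FS}. We may suppose that $G$ has $g\geqslant 2$ vertices.

\subsubsection{The link}
For each vertex $v$ take a torus $\Sigma_v$ with one hole for each adjacent half-edge, and with two curves $a_v,b_v$ meeting once. Glue these tori according to $G$, to get a closed surface $\Sigma$ of genus $g$. Consider the following loops in $\Sigma$:
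\begin{enumerate}
\item the curves $a_v$ and, for each pair of distinct adjacent vertices $u,v$, a curve $a_{uv}$ that cobounds with $a_u$ and $a_v$ a pair-of-pants in $\Sigma_u\cup\Sigma_v$;
\item the curves $b_v$, the boundary curves of the $\Sigma_v$, and lifts of the closed paths that make $G$ fillable.
\end{enumerate}
If a loop of the second kind is null-homologous, we multiply it by an adjacent $a_v$. Now all loops are non-zero in homology, and they normally generate $\pi_1(\Sigma)$.

We lift them to a link in $\Sigma\times S^1$, where $S^1=[0,1]/_{0\sim 1}$. The $a_v$ lie at level $0$. Each $a_{uv}$ lies at one of nine fixed levels in $(0,1/2)$, and two of them that share a vertex lie at different levels. The loops of the second kind lie in $\Sigma\times(1/2,1)$. We add one circle $\{{\rm pt}\}\times S^1$ that misses the pairs-of-pants. Since $G$ is fillable, we can arrange that the link meets each $\Sigma_v\times S^1$ in a tangle from a finite list.

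Let $L_1,\ldots,L_l$ be the components, so $l=O(n)$, and let $E$ be the exterior. The pair-of-pants at the level of $a_{uv}$ extends down to $a_u$ and $a_v$ by two vertical annuli, and the interior of this surface misses the link. The longitudes that it defines satisfy
\begin{equation}\label{pants:eqn}
\lambda_{uv}=\pm\lambda_u\pm\lambda_v\quad {\rm in}\ H_1(E).
\end{equation}
Here $\lambda_v$ is the upward push-off of $a_v$, and does not depend on $u$. The classes $\lambda_v$ are linearly independent, because the $a_v$ are.

\subsubsection{The manifold}
The decomposition into tangles gives $E$ a triangulation with $O(n)$ tetrahedra. Each cusp is a cyclic union of meridional annuli of bounded size. We merge these annuli one at a time, adding boundedly many tetrahedra each time, until each cusp has a standard triangulation, whose edges contain a longitude $\lambda_i$. On the components of the first kind, which have bounded size, we take the longitudes above.

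Let $X_G$ be obtained from $E\times S^1$ by attaching a copy of $K$ to each boundary component, with the elliptic fibre matching $\lambda_i\times S^1$. It has a triangulation with $O(n)$ simplexes, and $b_2^+>1$. Since $K$ is simply connected, $\pi_1(X_G)$ is the quotient of $\pi_1(\Sigma\times S^1)$ by the $L_i$, which is trivial. Since $H_3(K,\partial K)=H^1(K)=0$, the group $H_2(\partial K)$ injects in $H_2(K)$. By Mayer--Vietoris, the map
$$\iota:H_1(E)\to H_2(X_G),\qquad \iota(c)=2[c\times S^1]$$
is then injective.

\subsubsection{Proof of Proposition~\ref{graph:prop}}
We regard the Seiberg--Witten invariant of $X_G$ as an element of the group ring $\matZ[H_2(X_G)]$. Up to a unit, it is the image under $\iota$ of
$$F=\mathcal A_E\cdot\prod_{i=1}^l(\lambda_i-1)\in\matZ[H_1(E)],$$
where $\mathcal A_E$ is the multivariable Alexander polynomial. This is the link surgery formula \cite{FS, McT}. It follows from Taubes' product formula along $3$-tori \cite{Ta}, in which $E\times S^1$ contributes $\mathcal A_E$ \cite{MT} and each copy of $K$ contributes one factor $\lambda_i-1$.

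By the gluing formula for Reidemeister torsion \cite{Tu}, the image of $\mathcal A_E$ in $\matZ[H_1(\Sigma\times S^1)]$ is, up to a unit,
$$(z-1)^{2g-2}\prod_{i=1}^l([L_i]-1),$$
where $z$ is the class of $S^1$. No factor is zero. Hence $F$ is not zero, and its order of vanishing at the trivial character is at most $2g-2+2l=O(n)$. The same holds for the Seiberg--Witten invariant.

Call a line in $H_2(X_G;\matQ)$ \emph{marked} if $t-1$ divides this invariant, where $t$ is a primitive integral class in the line. Distinct lines give coprime factors, each vanishing at the trivial character. There are therefore $O(n)$ marked lines, and they depend only on the oriented smooth manifold $X_G$.

The lines spanned by the $\iota(\lambda_v)$, and those spanned by the $\iota(\lambda_{uv})$, form two sets of marked lines. Given the manifold, there are at most $C^n$ ways to choose an orientation and two such sets. They determine the adjacency relation of $G$: by (\ref{pants:eqn}), two vertices are adjacent precisely when the plane spanned by their lines contains a line of the second set. Loops and multiplicities of edges leave at most $C^n$ further choices.
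\finedimo

\subsection{Proof of Theorem~\ref{Gromov:teo}}
Let $g_n$ be the number of fillable graphs with at most $n$ vertices, and $d_n$ be the number of closed simply connected $4$-manifolds having a triangulation with at most $n$ simplexes.

A manifold in $U_n$ has a special shadow with at most $3n$ vertices and with the same fundamental group. So $u_n\preccurlyeq p_n$ by Theorem~\ref{discs:teo}. A special polyhedron is recovered from its singular graph, and a triangulation from its dual graph, by boundedly many choices for each edge. So $p_n\preccurlyeq g_n$ and $t_n\preccurlyeq g_n$. Proposition~\ref{graph:prop} gives $g_n\preccurlyeq d_n$, and Subsection~\ref{triangulations:subsection} gives $d_n\preccurlyeq u_n$. Finally $d_n\leqslant t_n$, because a PL $4$-manifold has a unique smooth structure. We have proved that
$$u_n\preccurlyeq p_n\preccurlyeq g_n\preccurlyeq d_n\preccurlyeq u_n\qquad{\rm and}\qquad d_n\preccurlyeq t_n\preccurlyeq g_n,$$
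so all these sequences have the same growth type.
\finedimo

\end{document}
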